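\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[width=16.00cm, height=24.00cm]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{hyperref}

\title{Superposition operators and functional calculus on the Hardy space of translated Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{sp}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{ej}[teo]{Example}
\newtheorem{obs}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\maketitle

\begin{abstract}
We find all superposition operators on the algebra $\HH_+$ of Dirichlet series whose translations to the right belong to $\HH^2$. A function $\varphi$ defines such an operator if and only if it is entire and $\varphi(e^w)$ has order at most one; equivalently, its Taylor coefficients decay faster than $e^{-k^A}$ for every $A$. This closes the gap between the sufficient and the necessary conditions of Fern\'andez Vidal, Galicer, Mereb and Sevilla-Peris.

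We also obtain the asymptotics, with sharp constants, of the norm of the translation by $\sigma$ from $\HH^p$ to $\HH^q$ as $q/p\to\infty$, and we characterize the superposition operators from $\HH^p$ to each translate of $\HH^q$, for all $0<p,q<\infty$ and $\sigma>0$. Finally, we prove that a series is invertible in $\HH_+$ exactly when its Bohr lift has no zeros, and we determine the functions that operate on the series with spectrum in any given plane domain.
\end{abstract}

\footnotetext[0]{\textit{Keywords:} Dirichlet series, Hardy space, Fr\'echet algebra, superposition operator, hypercontractivity, functional calculus\\
\textit{2020 Mathematics subject classification:} Primary: 30B50, 47H30. Secondary: 30H10, 46A04, 46H30}

\section{Introduction}

Let $D=\sum a_n n^{-s}$ be a Dirichlet series, and write $\C_\theta=\{s\in\C\colon \re s>\theta\}$. For $0<p<\infty$ the Hardy space $\HH^p$ is the completion of the Dirichlet polynomials with respect to
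\[
\Vert P\Vert_p=\lim_{T\to\infty}\Big(\frac1{2T}\int_{-T}^T|P(it)|^p\,dt\Big)^{1/p}.
\]
These spaces come from the work of Hedenmalm, Lindqvist and Seip \cite{HLS} and Bayart \cite{Ba}; see \cite{DGMS} for the general theory and \cite{BBSS} for $p<1$. For $\sigma>0$ we put
\[
\tau_\sigma D=\sum \frac{a_n}{n^{\sigma}}n^{-s},\qquad \Vert D\Vert_{p,\sigma}=\Vert\tau_\sigma D\Vert_p,\qquad \HH^p_\sigma=\{D\colon \tau_\sigma D\in\HH^p\}.
\]
Following Bonet's study \cite{Bo} of $\HH^\infty_+$, the space of series that converge and are bounded on every $\C_\sigma$ with $\sigma>0$, Fern\'andez Vidal, Galicer, Mereb and Sevilla-Peris \cite{FGMS} introduced
\[
\HH_+=\bigcap_{\sigma>0}\HH^2_\sigma
\]
with the seminorms $\Vert\cdot\Vert_{2,\sigma}$ (their index is our $1/\sigma$). They proved that it is a non-nuclear Fr\'echet--Schwartz space and an algebra with continuous product \cite[Theorem~2.5]{FGMS}. Its elements converge absolutely on $\C_{1/2}$.

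Every polynomial therefore defines a superposition operator $S_\varphi(D)=\varphi\circ D$ on $\HH_+$, and one asks which other functions do. For neighbouring spaces the answer is known. On $\HH^\infty$ and $\HH_+^\infty$ the admissible symbols are all the entire functions, and from $\HH^p$ to $\HH^q$ they are the polynomials of degree at most $p/q$ \cite{BCGMS,FGMS}. Between Bergman spaces of Dirichlet series only polynomials occur, as Chen, Guo and Wang \cite{CGW} showed. The space $\HH_+$ is intermediate: by \cite[Theorem~5.5, Example~5.7 and Proposition~5.10]{FGMS}, the function $\sum e^{-k^k}z^k$ is admissible, while $\sum e^{-k^C}z^k$ is not when $C<2$. We know of no later work that narrows this gap.

Our first aim is to close it. Theorem~\ref{main} states that $\varphi(z)=\sum c_kz^k$ defines a superposition operator on $\HH_+$ if and only if
\begin{equation}\label{decay}
\text{for every } A>0,\qquad |c_k|\le e^{-|k|^A}\quad\text{whenever $|k|$ is large enough.}
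\end{equation}
Sufficiency can be extracted from \cite[Lemma~5.6]{FGMS}; the new part is necessity. The counterexamples in \cite{FGMS} use $\zeta(s+\frac12)$, which cannot detect any exponent $C>2$. We replace it by one explicit series that detects every inadmissible entire function.

Behind this lies a quantitative question. Using an inequality of Weissler \cite{We}, Bayart \cite{Ba} showed that $\tau_\sigma$ maps $\HH^p$ into $\HH^q$ for $q>p$. An upper bound for its norm $\Vert\tau_\sigma\Vert_{p\to q}$ is given in the proof of \cite[Proposition~2.2]{FGMS}, and boundedness for general frequencies is studied in \cite{Ba2,CDMSS,DFSS}. For fixed $p\ge1$ and $\sigma<\frac12$, the bound in \cite{FGMS} shows that $q\log\Vert\tau_\sigma\Vert_{p\to q}$ is $O(q^{1/(2\sigma)+1/2}/\log q)$. In Section~\ref{sec:trans} we prove that this quantity is asymptotic to $C(\sigma)(q/p)^{1/(2\sigma)}/\log q$, with an explicit $C(\sigma)$, and we also treat $\sigma\ge\frac12$. Section~\ref{sec:super} contains the characterization for $\HH_+$. In Section~\ref{sec:steps} we solve the finer problem in which the loss of abscissa is prescribed: we give a necessary and sufficient condition for $S_\varphi$ to map $\HH^p$ into $\HH^q_\sigma$, with no restriction on $p$, $q$ or $\sigma$.

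Since some entire functions do not operate on $\HH_+$, this algebra is not locally multiplicatively convex (see \cite{MRZ}), and the usual Gelfand theory does not apply. In Section~\ref{sec:calc} we nevertheless identify the spectrum of every element, and we extend Theorem~\ref{main} to symbols defined on an arbitrary domain.

We end the introduction with notation. The primes are $\pp_1<\pp_2<\cdots$, and sums indexed by $\pp$ run over primes. We write $\DD$ for the unit disc, $\T$ for the unit circle and $dz$ for normalized Haar measure on $\T^N$. For $z\in\C^N$ we put $\pp^{-\sigma}z=(\pp_1^{-\sigma}z_1,\dots,\pp_N^{-\sigma}z_N)$. The Bohr lifts of $D$ are the power series
\[
B_ND(z)=\sum_{\alpha\in\N_0^N}a_{\pp_1^{\alpha_1}\cdots\pp_N^{\alpha_N}}z^\alpha .
\]
Each $B_N$ is multiplicative. For $0<p<\infty$, a series $D$ is in $\HH^p$ if and only if $\sup_N\Vert B_ND\Vert_{H^p(\DD^N)}<\infty$, and this supremum equals $\Vert D\Vert_p$ (\cite[Corollary~13.9]{DGMS}, \cite[Theorem~2.1]{BBSS}). In particular the lifts of a series in $\HH_+$ are holomorphic on $\DD^N$. Whenever all lifts of $D$ are holomorphic on $\DD^N$ we have
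\begin{equation}\label{crit}
\Vert D\Vert_{p,\sigma}^p=\sup_N\int_{\T^N}|B_ND(\pp^{-\sigma}z)|^p\,dz,
\end{equation}
and $D\in\HH^p_\sigma$ exactly when the right-hand side is finite. We also use that, by subharmonicity, the means $\int_{\T^N}|f(r_1z_1,\dots,r_Nz_N)|^pdz$ of a holomorphic function are nondecreasing in each $r_j\ge0$.

\section{Translations between Hardy spaces}\label{sec:trans}

For $\kappa\ge1$, $0<r<1$ and $\sigma>0$ define
\[
L(\kappa,r)=\log\sup_{\Vert g\Vert_{H^2(\DD)}\le1}\int_\T|g(rz)|^{2\kappa}dz,
\qquad
\Lambda_\sigma(\kappa)=\sum_{\pp}L(\kappa,\pp^{-\sigma}).
\]
Weissler's inequality \cite{We} says that $\Vert g(r\,\cdot)\Vert_{H^q}\le\Vert g\Vert_{H^p}$ when $0<p\le q<\infty$ and $r^2\le p/q$. Hence $L(\kappa,r)=0$ if $\kappa r^2\le1$, and only the primes $\pp<\kappa^{1/(2\sigma)}$ contribute to $\Lambda_\sigma(\kappa)$. To describe their contribution we need
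\[
I_0(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{x\cos\theta}d\theta=\sum_{n=0}^\infty\frac{(x/2)^{2n}}{n!^2},
\qquad
\Psi(t)=\sup_{x\ge0}\Big(\log I_0(2x)-\frac{x^2}{t}\Big)\quad(t>0).
\]
The goal of this section is the following result, in which $\gamma$ is Euler's constant.

\begin{teo}\label{trans}
Let $\sigma>0$, $0<p\le q<\infty$ and $\kappa=q/p$. Then $\Vert\tau_\sigma\Vert_{p\to q}^q=e^{\Lambda_\sigma(\kappa)}$. Moreover, as $\kappa\to\infty$:
\begin{enumerate}
\item if $\sigma<\frac12$, then
\[
\Lambda_\sigma(\kappa)\sim C(\sigma)\frac{\kappa^{1/(2\sigma)}}{\log\kappa},\qquad\text{where}\quad C(\sigma)=\int_1^\infty\frac{\Psi(t)}{t^{1+1/(2\sigma)}}\,dt\in(0,\infty);
\]
\item $\Vert\tau_{1/2}\Vert_{p\to q}^p\sim e^\gamma\log\kappa$;
\item if $\sigma>\frac12$, then $\Vert\tau_\sigma\Vert_{p\to q}^p\to\zeta(2\sigma)$.
\end{enumerate}
\end{teo}

Integrals involving $\log I_0$ also govern the large moments of $\zeta$ in the critical strip; see Lamzouri \cite{La}. Here there is an additional optimization at each prime. We first reduce the problem to one variable, by the iteration of Minkowski's inequality used in \cite{Ba}.

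\begin{lem}\label{product}
Let $0<p\le q<\infty$, $\kappa=q/p$ and $m\ge0$. The supremum of $\Vert\tau_\sigma P\Vert_q^q$ over the Dirichlet polynomials $P$ with $\Vert P\Vert_p\le1$ that involve only primes $\pp_j$ with $j>m$ equals $\exp\sum_{j>m}L(\kappa,\pp_j^{-\sigma})$.
\end{lem}

\begin{proof}
Dividing $f\in H^p(\DD)$ by its Blaschke product preserves its norm and does not decrease its modulus in $\DD$. For zero-free $f$, the function $g=f^{p/2}$ satisfies $\Vert g\Vert_2^2=\Vert f\Vert_p^p$ and $|g|^{2\kappa}=|f|^q$, and every zero-free $g\in H^2(\DD)$ arises in this way. Therefore
\begin{equation}\label{onevar}
\sup_{\Vert f\Vert_{H^p}\le1}\int_\T|f(rz)|^qdz=e^{L(\kappa,r)},
\end{equation}
and by density the supremum may be taken over polynomials. Products of nearly extremal polynomials in separate variables give the lower bound in the lemma.

For the upper bound we show by induction on $N$ that
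\[
\int_{\T^N}|f(r_1z_1,\dots,r_Nz_N)|^qdz\le e^{L(\kappa,r_1)+\dots+L(\kappa,r_N)}\Vert f\Vert_p^q
\]
for polynomials $f$. Write $z=(z',z_N)$ and apply the inductive hypothesis in $z'$. It remains to observe that, by Minkowski's integral inequality and \eqref{onevar},
\begin{align*}
\int_\T\Big(\int_{\T^{N-1}}|f(z',r_Nz_N)|^pdz'\Big)^{\kappa}dz_N
&\le\bigg(\int_{\T^{N-1}}\Big(\int_\T|f(z',r_Nz_N)|^qdz_N\Big)^{1/\kappa}dz'\bigg)^{\kappa}\\
&\le e^{L(\kappa,r_N)}\Vert f\Vert_p^q. \qedhere
\end{align*}
\end{proof}

Taking $m=0$ gives the first assertion of Theorem~\ref{trans}. In particular $\HH^p\subseteq\HH_+$ for every $p>0$. Next we collect what we need about $\Psi$, which is clearly nondecreasing.

\begin{lem}\label{psi}
We have $\Psi(t)=0$ for $t\le1$ and $\Psi(t)>0$ for $t>1$. Moreover
\begin{gather}
t-\tfrac12\log t-3\le\Psi(t)\le t\qquad(t\ge1),\label{psi1}\\
\Psi(t')\le\Psi(t)+\frac{t'}{t}(t'-t)\qquad(0<t\le t').\label{psi2}
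\end{gather}
\end{lem}

\begin{proof}
The power series gives $I_0(2x)\le e^{x^2}$, and $\log I_0(2x)=x^2+O(x^4)$ near $0$. This proves the first sentence. The upper bound in \eqref{psi1} follows from $I_0(2x)\le e^{2x}$. For the lower bound take $x=t$ and integrate only over $|\theta|\le t^{-1/2}$, which gives $I_0(2t)\ge e^{2t-1}/(\pi\sqrt t)$.

The derivative of $\log I_0(2x)$ is at most $2$, so the supremum defining $\Psi(t')$ is attained at some $x\le t'$. Hence $\Psi(t')\le\Psi(t)+t'^2(1/t-1/t')$, which is \eqref{psi2}.
\end{proof}

The key step is a two-sided estimate beyond the range of Weissler's inequality.

\begin{prop}\label{local}
For all $\kappa\ge1$ and $0<r<1$,
\begin{equation}\label{two}
\Psi(\kappa r^2)\le L(\kappa,r)\le\Psi(\kappa r^2)+\frac{2\kappa r^4}{(1-r^2)^2}.
\end{equation}
Also
\begin{equation}\label{cs}
\frac{L(\kappa,r)}{\kappa}\le\log\frac1{1-r^2},\qquad\lim_{\kappa\to\infty}\frac{L(\kappa,r)}{\kappa}=\log\frac1{1-r^2}.
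\end{equation}
\end{prop}

\begin{proof}
For $b\ge0$ the function $g(z)=e^{bz}$ satisfies $\Vert g\Vert_2^2=I_0(2b)\le e^{b^2}$ and $\int_\T|g(rz)|^{2\kappa}dz=I_0(2\kappa br)$. Thus $L(\kappa,r)\ge\log I_0(2\kappa br)-\kappa b^2$. Setting $x=\kappa br$ gives the first inequality in \eqref{two}.

Now let $g(z)=a+bz+\cdots$ have norm $1$. After rotations we may assume $a,b\ge0$. Put $h=\sqrt{1-a^2-b^2}$. For $z=e^{i\theta}$, two applications of the Cauchy--Schwarz inequality give
\begin{align*}
|g(rz)|^2&\le\Big(|a+brz|+\frac{hr^2}{\sqrt{1-r^2}}\Big)^2\le\big(|a+brz|^2+h^2\big)\Big(1+\frac{r^4}{1-r^2}\Big)\\
&=\big(1-b^2(1-r^2)+2abr\cos\theta\big)\Big(1+\frac{r^4}{1-r^2}\Big).
\end{align*}
We use $1+y\le e^y$ in both factors, raise to the power $\kappa$ and integrate. Since $a\le1$ and $I_0$ increases on $[0,\infty)$,
\[
\log\int_\T|g(rz)|^{2\kappa}dz\le\log I_0(2\kappa br)-\kappa b^2(1-r^2)+\frac{\kappa r^4}{1-r^2}
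\le\Psi\Big(\frac{\kappa r^2}{1-r^2}\Big)+\frac{\kappa r^4}{1-r^2}.
\]
By \eqref{psi2}, the last value of $\Psi$ is at most $\Psi(\kappa r^2)+\kappa r^4/(1-r^2)^2$. This proves \eqref{two}.

The inequality in \eqref{cs} follows from $|g(rz)|^2\le1/(1-r^2)$. For the limit take $g(z)=\sqrt{1-r^2}/(1-rz)$, for which $\Vert g(r\,\cdot)\Vert_{2\kappa}^2\to\Vert g(r\,\cdot)\Vert_\infty^2=1/(1-r^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trans}]
Only the asymptotics remain. Put $X=\kappa^{1/(2\sigma)}$. By \eqref{two},
\begin{equation}\label{sum}
\Lambda_\sigma(\kappa)=\sum_{\pp<X}\Psi(\kappa\pp^{-2\sigma})+O_\sigma\Big(\kappa\sum_{\pp<X}\pp^{-4\sigma}\Big).
\end{equation}

Suppose that $\sigma<\frac12$. Lemma~\ref{psi} shows that $0<C(\sigma)<\infty$. The prime number theorem and partial summation give, for fixed $0<\eta\le1$,
\begin{equation}\label{pnt}
\kappa\sum_{\pp\le\eta X}\pp^{-2\sigma}\sim\frac{\eta^{1-2\sigma}}{1-2\sigma}\,\frac{X}{\log X}.
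\end{equation}
Since $\sum\pp^{-2\sigma}$ diverges and its terms tend to $0$, the error in \eqref{sum} is $o(X/\log X)$. The function $u\mapsto\Psi(u^{-2\sigma})$ is monotone and bounded on $[\eta,1]$, so the prime number theorem and a comparison with upper and lower Riemann sums yield
\[
\frac{\log X}{X}\sum_{\eta X<\pp<X}\Psi\big((\pp/X)^{-2\sigma}\big)\longrightarrow\int_\eta^1\Psi(u^{-2\sigma})\,du .
\]
Because $\Psi(t)\le t$, the primes $\pp\le\eta X$ contribute at most \eqref{pnt}. Letting $\eta\to0$ and substituting $t=u^{-2\sigma}$ we obtain
\[
\Lambda_\sigma(\kappa)\sim\frac{X}{\log X}\int_0^1\Psi(u^{-2\sigma})\,du=\frac{X}{\log X}\,\frac{C(\sigma)}{2\sigma}=C(\sigma)\frac{\kappa^{1/(2\sigma)}}{\log\kappa}.
\]

For the other two cases note that $\Vert\tau_\sigma\Vert^p_{p\to q}=e^{\Lambda_\sigma(\kappa)/\kappa}$. If $\sigma>\frac12$, the claim follows from \eqref{cs}, dominated convergence and Euler's product.

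Let $\sigma=\frac12$ and $\Sigma(\kappa)=-\sum_{\pp<\kappa}\log(1-1/\pp)$. By \eqref{cs}, $\Lambda_{1/2}(\kappa)/\kappa\le\Sigma(\kappa)$. Fix an integer $y\ge2$. We use the limit in \eqref{cs} for $\pp\le y$, and \eqref{two} and \eqref{psi1} for $\pp>y$. Since $\sum_{\pp>y}(-\log(1-1/\pp)-1/\pp)\le1/y$, we get
\[
\frac{\Lambda_{1/2}(\kappa)}{\kappa}\ge\Sigma(\kappa)-\frac1y-\frac1\kappa\sum_{\pp<\kappa}\Big(3+\log\frac\kappa\pp\Big)-o(1).
\]
The last sum is $O(\kappa/\log\kappa)$, because $\sum_{\pp<\kappa}\log(\kappa/\pp)=\int_2^\kappa\pi(u)\,du/u$. As $y$ is arbitrary, $\Lambda_{1/2}(\kappa)/\kappa=\Sigma(\kappa)+o(1)$. Mertens' theorem $e^{\Sigma(\kappa)}\sim e^\gamma\log\kappa$ finishes the proof.
\end{proof}

\section{Superposition operators on the space $\HH_+$}\label{sec:super}

For $D\in\HH_+$ we write
\[
R(D)=\bigcup_{N}B_ND(\DD^N).
\]
This set contains $a_1$, and it contains $D(\C_{1/2})$. Indeed, if $w\notin R(D)$, the zero-free functions $B_ND(\pp_1^{-s},\dots,\pp_N^{-s})-w$ converge locally uniformly on $\C_{1/2}$ to $D-w\not\equiv0$, and Hurwitz's theorem applies.

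Let $\varphi$ be any function on a domain $U\supseteq R(D)$. We say that $\varphi\circ D$ belongs to $\HH^q_\sigma$ if it agrees on $\C_{1/2+\sigma}$ with a series in that space, and that it belongs to $\HH_+$ if it is in $\HH^2_\sigma$ for every $\sigma>0$. Two standard observations will be used throughout.

\begin{obs}\label{holo}
Suppose that $\varphi\circ D\in\HH^q_\sigma$ for every $D=w+\rho2^{-s}$ such that $\rho>0$ and $w+\rho\DD\subseteq U$. Then $\varphi$ is holomorphic on $U$. Indeed, such a $D$ maps $\C_{1/2+\sigma}$ locally biholomorphically onto the punctured disc $0<|z-w|<\rho2^{-1/2-\sigma}$, and these punctured discs cover $U$. This argument goes back to \cite{BCGMS}.
\end{obs}

\begin{obs}\label{formal}
Let $D$ converge absolutely somewhere, and let $\varphi(a_1+\xi)=\sum b_k\xi^k$ near $\xi=0$. Since $\sum_{n\ge2}|a_n|n^{-\theta}\to0$ as $\theta\to\infty$, on a remote half-plane $\sum b_k(D-a_1)^k$ can be rearranged into an absolutely convergent Dirichlet series $\varphi(D)$. Its lifts are $\varphi\circ B_ND$ near $0$. If $D\in\HH_+$ and $\varphi$ is holomorphic on $U\supseteq R(D)$, this identity holds on all of $\DD^N$. By \eqref{crit} and the identity principle, $\varphi\circ D\in\HH^q_\sigma$ if and only if
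\begin{equation}\label{normphi}
\Vert\varphi(D)\Vert_{q,\sigma}^q=\sup_N\int_{\T^N}\big|\varphi\big(B_ND(\pp^{-\sigma}z)\big)\big|^qdz<\infty .
\end{equation}
\end{obs}

Our test series is
\begin{equation}\label{test}
D_*=\exp\bigg(\sum_{j=1}^\infty\frac1{j^22^j}\Big(\sum_{i\in J_j}\pp_i^{-s}\Big)^2\bigg),\qquad J_j=\{i\in\N\colon2^j\le i<2^{j+1}\}.
\end{equation}
The exponent is a Dirichlet series with bounded coefficients, so $D_*$ is well defined by Remark~\ref{formal}. Recall that an entire function $F$ has order at most $1$ if $|F(w)|\le C_\varepsilon\exp(|w|^{1+\varepsilon})$ for every $\varepsilon>0$.

\begin{teo}\label{main}
For a function $\varphi\colon\C\to\C$ the following are equivalent.
\begin{enumerate}
\item\label{m1} $S_\varphi\colon\HH_+\to\HH_+$ is well defined.
\item\label{m2} $\varphi$ is entire and $\varphi\circ D_*\in\HH_+$.
\item\label{m3} $\varphi$ is entire and $w\mapsto\varphi(e^w)$ has order at most $1$.
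\item\label{m4} $\varphi(z)=\sum_{k\ge0}c_kz^k$ for all $z$, with coefficients satisfying \eqref{decay}.
\end{enumerate}
In this case $S_\varphi$ is continuous and maps bounded sets to bounded sets.
\end{teo}

We prepare the proof with three lemmas. The last two are stated for the punctured plane, which will be needed in Section~\ref{sec:calc}.

\begin{lem}\label{testin}
The series $D_*$ belongs to $\HH^p$ for every $p<\infty$, and $0\notin R(D_*)$.
\end{lem}

\begin{proof}
Put $Z_j(z)=2^{-j/2}\sum_{i\in J_j}z_i$. For $N=2^{n+1}-1$ we have
\[
B_ND_*=\prod_{j=1}^n\exp(Z_j^2/j^2),
\]
which has no zeros. By the multinomial theorem, with $\alpha$ running over $\N_0^{J_j}$,
\[
\int|Z_j|^{2l}dz=2^{-jl}\sum_{|\alpha|=l}\Big(\frac{l!}{\alpha!}\Big)^2\le2^{-jl}\,l!\sum_{|\alpha|=l}\frac{l!}{\alpha!}=l!.
\]
Hence, if $j^2>p$,
\[
\int|\exp(Z_j^2/j^2)|^pdz\le\int\exp(p|Z_j|^2/j^2)\,dz\le\frac1{1-p/j^2}.
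\]
The finitely many other factors are bounded on the torus, and different factors depend on disjoint sets of variables. Since $\sum j^{-2}<\infty$, the norms $\Vert B_ND_*\Vert_p$ are bounded.
\end{proof}

\begin{lem}\label{nec}
Let $\varphi$ be holomorphic on $\C\setminus\{0\}$. If $\varphi\circ D_*\in\HH_+$, then $\varphi(e^w)$ has order at most $1$.
\end{lem}

\begin{proof}
Fix $0<\sigma<\frac13$ and let $M=\Vert\varphi(D_*)\Vert_{2,\sigma}$. For $N=2^{j+1}-1$, the function $F(z)=\varphi(B_ND_*(\pp^{-\sigma}z))$ has norm at most $M$ in $H^2(\DD^N)$. Given $|\xi|\le\frac12$, we evaluate it at the point with $z_i=\xi$ for $i\in J_j$ and $z_i=0$ otherwise. By the Cauchy--Schwarz inequality,
\[
|F(z)|\le M\prod_i(1-|z_i|^2)^{-1/2}\le M(4/3)^{2^{j-1}}.
\]
On the other hand,
\[
F(z)=\varphi\big(e^{\xi^2A_j}\big),\qquad A_j=\frac1{j^22^j}\Big(\sum_{i\in J_j}\pp_i^{-\sigma}\Big)^2\ge\frac{2^j}{j^2}\,\pp_{2^{j+1}}^{-2\sigma}.
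\]
As $\pp_n=O(n\log n)$, we have $A_j/4\ge2^{j(1-3\sigma)}$ for large $j$. For those $j$,
\[
|\varphi(e^w)|\le M(4/3)^{2^{j-1}}\qquad\text{whenever } |w|\le2^{j(1-3\sigma)}.
\]
So $\varphi(e^w)$ has order at most $1/(1-3\sigma)$. Now let $\sigma\to0$.
\end{proof}

\begin{lem}\label{order}
Let $\varphi(z)=\sum_{k\in\mathbb Z}c_kz^k$ be holomorphic on $\C\setminus\{0\}$. Then $\varphi(e^w)$ has order at most $1$ if and only if \eqref{decay} holds.
\end{lem}

\begin{proof}
Suppose that the order is at most $1$. Cauchy's estimate on $|z|=e^x$, with $|x|\ge\pi$, gives $\log|c_k|\le\log C_\varepsilon+(2|x|)^{1+\varepsilon}-kx$. Take $\varepsilon=1/(2A)$ and $x=\pm|k|^A$, with the sign of $k$. Then $\log|c_k|\le O(|k|^{A+1/2})-|k|^{A+1}$, and \eqref{decay} follows.

Conversely, for $A>1$ we have $|k|(|w|+1)-|k|^A\le(|w|+1)^{A/(A-1)}$ for every $k$. So \eqref{decay} gives
\[
|\varphi(e^w)|\le C\sum_ke^{|k||w|-|k|^A}\le C\exp\big((|w|+1)^{A/(A-1)}\big)\sum_ke^{-|k|},
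\]
and $A$ can be taken arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Remark~\ref{holo} and Lemma~\ref{testin} show that \ref{m1} implies \ref{m2}. By Lemma~\ref{nec}, \ref{m2} implies \ref{m3}, and by Lemma~\ref{order}, \ref{m3} implies \ref{m4}. Assume \ref{m4} and fix $0<\sigma<\frac12$. Theorem~\ref{trans} gives, for $k\ge1$,
\[
\Vert D^k\Vert_{2,2\sigma}=\Vert D\Vert_{2k,2\sigma}^k\le e^{\Lambda_\sigma(k)/2}\Vert D\Vert_{2,\sigma}^k\le\exp\big(C_\sigma k^{1/(2\sigma)}\big)\Vert D\Vert_{2,\sigma}^k .
\]
By \eqref{decay}, $\sum c_kD^k$ converges absolutely in the seminorm $\Vert\cdot\Vert_{2,2\sigma}$, uniformly on each set $\{\Vert D\Vert_{2,\sigma}<\rho\}$, and its sum is bounded there. Since $\sigma$ can be arbitrarily small, the series converges in $\HH_+$. Point evaluations on $\C_{1/2}$ are continuous, so its sum is $\varphi\circ D$. This proves \ref{m1} and the boundedness of $S_\varphi$. Continuity follows from the uniform convergence, because each map $D\mapsto D^k$ is continuous.
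\end{proof}

\begin{ej}
The function $\varphi_C(z)=\sum e^{-k^C}z^k$ does not define a superposition operator on $\HH_+$ for any $C>1$, whereas $\sum_{k\ge3}\exp(-k^{\log\log k})z^k$ does.

For $C>2$ the failure is invisible to $D(s)=\zeta(s+\frac12)$. Indeed, the coefficients of $\zeta^k$ satisfy $d_k(n)^2\le d_{k^2}(n)$, since any two factorizations of $n$ have a common refinement. Hence $\Vert D^k\Vert_{2,\sigma}^2\le\zeta(1+2\sigma)^{k^2}$, and $\varphi_C\circ D\in\HH_+$.
\end{ej}

\section{Superposition operators with a prescribed translation}\label{sec:steps}

We now fix $0<p,q<\infty$ and $\sigma>0$, and consider $S_\varphi\colon\HH^p\to\HH^q_\sigma$. Put
\[
T_k=\Vert\tau_\sigma\Vert_{p\to qk}\qquad(k\ge1).
\]
This sequence is nondecreasing. It equals $1$ if $qk\le p$, and otherwise $T_k^k=\exp\big(\frac1q\Lambda_\sigma(qk/p)\big)$. We call $S_\varphi$ bounded if it maps bounded sets to bounded sets.

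\begin{teo}\label{steps}
The operator $S_\varphi\colon\HH^p\to\HH^q_\sigma$ is well defined if and only if $\varphi(z)=\sum c_kz^k$ is entire and
\begin{equation}\label{exact}
\sup_{k\ge1}|c_k|^{1/k}T_k<\infty .
\end{equation}
It is then continuous. It is bounded if and only if $|c_k|^{1/k}T_k\to0$.
\end{teo}

The proof combines a Baire category argument with the following form of Cauchy's estimates, which is valid also for $q<1$.

\begin{lem}\label{cauchy}
Let $\varphi(w+\xi)=\sum b_k\xi^k$ be entire in $\xi$, and let $E$ be a Dirichlet polynomial such that $\Vert\varphi(w+\xi E)\Vert_{q,\sigma}\le M$ for every $\xi\in\T$. Then $|b_k|\,\Vert E\Vert_{qk,\sigma}^k\le3^{1/q}2^kM$ for every $k\ge1$.
\end{lem}

\begin{proof}
Choose $N$ so that $E$ involves only the first $N$ primes. For $z\in\T^N$ put $h(\xi)=\varphi(w+\xi B_NE(\pp^{-\sigma}z))$. Since $|h|^q$ is subharmonic, it is at most $3\int_\T|h|^q$ on the circle $|\xi|=\frac12$. Cauchy's estimate on that circle gives
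\[
|b_k|^q|B_NE(\pp^{-\sigma}z)|^{qk}\le3\cdot2^{qk}\int_\T|h(\xi)|^qd\xi .
\]
Integrate in $z$ and use \eqref{normphi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{steps}]
Suppose that $S_\varphi$ is well defined. By Remark~\ref{holo}, $\varphi$ is entire. If $(T_k)$ is bounded this already gives \eqref{exact}, so assume $T_k\to\infty$.

The sets $F_M=\{D\in\HH^p\colon\Vert\varphi(D)\Vert_{q,\sigma}\le M\}$, $M\in\N$, cover $\HH^p$. They are closed by \eqref{normphi}, because convergence in $\HH^p$ implies locally uniform convergence of each lift on $\DD^N$. By Baire's theorem some $F_M$ contains a ball $\{\Vert D-P\Vert_p\le\delta\}$, and by density we may take $P$ to be a Dirichlet polynomial. Say that $P$ involves only the first $m$ primes and has constant term $w$.

Let $E$ be a Dirichlet polynomial that involves only primes $\pp_j$ with $j>m$ and has $\Vert E\Vert_p\le\delta$. Setting the first $m$ variables equal to $0$ does not increase the means in \eqref{normphi}. Hence
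\[
\Vert\varphi(w+\xi E)\Vert_{q,\sigma}\le\Vert\varphi(P+\xi E)\Vert_{q,\sigma}\le M\qquad(\xi\in\T).
\]
If $qk\ge p$, Lemma~\ref{product} and \eqref{cs} show that the supremum of $\Vert E\Vert_{qk,\sigma}$ over these $E$ is at least
\[
\delta\,T_k\prod_{j\le m}(1-\pp_j^{-2\sigma})^{1/p}.
\]
If $qk<p$ the same follows by taking $E=\delta$. By Lemma~\ref{cauchy} there is $C$ such that the Taylor coefficients of $\varphi$ at $w$ satisfy $|b_k|\le(C/T_k)^k$ for all $k\ge1$. Expanding again at $0$, and using that $(T_k)$ is nondecreasing, we obtain for large $k$
\[
|c_k|\le\sum_{j\ge k}\binom jk|w|^{j-k}|b_j|\le\sum_{j\ge k}\Big(\frac{C(1+|w|)}{T_k}\Big)^j\le2\Big(\frac{C(1+|w|)}{T_k}\Big)^k .
\]
This proves \eqref{exact}.

Conversely, let $\varphi$ be entire with $|c_k|^{1/k}T_k\le A$ for all $k\ge1$. We split off a polynomial, as is usual in proofs of exponential integrability. Put $\nu=\min(1,p,q)$, so that $\Vert\cdot\Vert_r^\nu$ is subadditive for every $r\ge\nu$, and choose $\delta>0$ with $(A\delta)^\nu\le\frac14$. Let $P$ be a Dirichlet polynomial, and let $K$ be the sum of the moduli of its coefficients. If $\Vert D-P\Vert_p<\delta$, then $\Vert D\Vert_{qk,\sigma}^\nu\le K^\nu+(\delta T_k)^\nu$. Since $|c_k|^{1/k}\to0$, for all $k$ beyond an index depending only on $P$ we have
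\[
\Vert c_kD^k\Vert_{q,\sigma}^\nu=\big(|c_k|^{\nu/k}\Vert D\Vert_{qk,\sigma}^\nu\big)^k\le\Big(|c_k|^{\nu/k}K^\nu+\frac14\Big)^k\le2^{-k}.
\]
Thus $\sum c_kD^k$ converges in $\HH^q_\sigma$, uniformly on this open ball, and its sum is $\varphi\circ D$. These balls cover $\HH^p$. Each map $D\mapsto D^k$ is continuous from $\HH^p$ to $\HH^q_\sigma$, by the boundedness of $\tau_\sigma\colon\HH^p\to\HH^{qk}$ and H\"older's inequality. So $S_\varphi$ is well defined and continuous.

Finally, $\Vert c_kD^k\Vert_{q,\sigma}\le(|c_k|^{1/k}T_k\Vert D\Vert_p)^k$, so $S_\varphi$ is bounded if $|c_k|^{1/k}T_k\to0$. If $S_\varphi$ is bounded on the ball of radius $\rho$ about $0$, Lemma~\ref{cauchy} with $w=0$ gives $\limsup|c_k|^{1/k}T_k\le2/\rho$. Letting $\rho\to\infty$ completes the proof.
\end{proof}

Theorem~\ref{trans} turns \eqref{exact} into explicit conditions, with a transition at $\sigma=\frac12$.

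\begin{cor}\label{explicit}
Let $\varphi(z)=\sum c_kz^k$ be entire, and consider $S_\varphi\colon\HH^p\to\HH^q_\sigma$.
\begin{enumerate}
\item If $\sigma>\frac12$, the operator is always well defined and bounded.
\item If $\sigma=\frac12$, it is well defined if and only if $|c_k|^{1/k}=O((\log k)^{-1/p})$, and bounded if and only if $|c_k|^{1/k}=o((\log k)^{-1/p})$.
\item If $\sigma<\frac12$, put
\[
\ell(\varphi)=\liminf_{k\to\infty}\frac{\log k}{k^{1/(2\sigma)}}\log\frac1{|c_k|},\qquad \ell_0=\frac{C(\sigma)}{q}\Big(\frac qp\Big)^{1/(2\sigma)}.
\]
The operator is well defined and bounded if $\ell(\varphi)>\ell_0$, and it is not well defined if $\ell(\varphi)<\ell_0$. When $\ell(\varphi)=\ell_0$ it may be bounded, well defined but unbounded, or not well defined.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case $(T_k)$ is bounded, and in the second $T_k^p\sim e^\gamma\log k$. In the third, $k\log T_k\sim\ell_0k^{1/(2\sigma)}/\log k$, which grows faster than $k\log k$. Apply Theorem~\ref{steps}. For the last assertion take $c_k=(\theta_k/T_k)^k$ with $\theta_k=1/k$, $\theta_k=1$ and $\theta_k=k$, respectively.
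\end{proof}

\begin{obs}
The case $\ell(\varphi)=\ell_0$ is decided by Theorem~\ref{steps}, for which it suffices to know $\Lambda_\sigma(\kappa)$ up to $O(\kappa)$. If $\sigma>\frac14$, then \eqref{sum} has this accuracy, and \eqref{exact} becomes
\[
\log|c_k|+\frac1q\sum_{\pp}\Psi\Big(\frac{qk}{p\,\pp^{2\sigma}}\Big)\le Ck\qquad\text{for some $C$ and all }k\ge1 .
\]
For $\sigma\le\frac14$ we have no such closed formula, but a finite-dimensional problem suffices. Define $L_d$ like $L$, using only polynomials of degree at most $d$. If $\Vert g\Vert_2=1$ and the part of $g$ of degree greater than $d$ has norm $h$, then
\[
\Vert g(r\,\cdot)\Vert_{2\kappa}\le e^{L_d(\kappa,r)/(2\kappa)}\sqrt{1-h^2}+\frac{hr^{d+1}}{\sqrt{1-r^2}}\le\Big(e^{L_d(\kappa,r)/\kappa}+\frac{r^{2d+2}}{1-r^2}\Big)^{1/2}.
\]
As $L_d\ge0$, this gives $0\le L-L_d\le\kappa r^{2d+2}/(1-r^2)$. With $d=\lfloor1/(2\sigma)\rfloor$ we conclude that $\Lambda_\sigma(\kappa)=\sum_\pp L_d(\kappa,\pp^{-\sigma})+O_\sigma(\kappa)$.
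\end{obs}

\section{Invertible series and functional calculus}\label{sec:calc}

The spectrum $\spec(D)$ of $D\in\HH_+$ is the set of $w\in\C$ for which $D-w$ has no inverse in $\HH_+$. We begin with an analogue of Wiener's lemma. Note that it assumes no lower bound on the lifts, and no uniformity in the number of variables.

\begin{teo}\label{wiener}
A series $D\in\HH_+$ is invertible in $\HH_+$ if and only if $B_ND$ has no zeros in $\DD^N$ for every $N$. Consequently $\spec(D)=R(D)$.
\end{teo}

\begin{proof}
If $DE=1$ with $E\in\HH_+$, then $B_ND\cdot B_NE=1$ on $\DD^N$. Conversely, suppose that $0\notin R(D)$, and normalize so that $a_1=1$. Fix $\sigma>0$, and put $\rho=2^{-\sigma}$ and $\lambda=(1-\rho)/2$. Let $P_\rho(\xi)=(1-\rho^2)/|\xi-\rho|^2$ be the Poisson kernel on $\T$. Since $P_\rho-1\le2\rho/(1-\rho)$, the function
\[
K=1+\lambda-\lambda P_\rho
\]
is nonnegative, and its integral is $1$.

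Fix $N$ and let $g(z)=B_ND(\pp^{-\sigma}z)$. This function is holomorphic and zero-free near the closed polydisc, and $g(0)=1$. For $z\in\T^N$, the function $\xi\mapsto\log|g(\xi z)|$ is harmonic near $\overline{\DD}$ and vanishes at $0$. Hence
\[
-\lambda\log|g(\rho z)|=\int_\T\log|g(\xi z)|\,K(\xi)\,d\xi ,
\]
and Jensen's inequality gives $|g(\rho z)|^{-2\lambda}\le\int_\T|g(\xi z)|^2K(\xi)\,d\xi$. We integrate in $z$ and use rotation invariance. Since $\pp_j^{-\sigma}\le\rho$ for all $j$ and $1/g$ is holomorphic,
\[
\int_{\T^N}|g(\pp^{-\sigma}z)|^{-2\lambda}dz\le\int_{\T^N}|g(\rho z)|^{-2\lambda}dz\le\int_{\T^N}|g(z)|^2dz\le\Vert D\Vert_{2,\sigma}^2 .
\]
The bound does not depend on $N$, so \eqref{normphi} shows that $1/D\in\HH^{2\lambda}_{2\sigma}$. By Theorem~\ref{trans},
\[
\Vert1/D\Vert_{2,3\sigma}\le\Vert\tau_\sigma\Vert_{2\lambda\to2}\,\Vert D\Vert_{2,\sigma}^{1/\lambda}<\infty .
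\]
As $\sigma$ is arbitrary, $1/D\in\HH_+$.
\end{proof}

\begin{obs}
The absence of zeros of the lifts is Beurling's necessary condition for cyclicity in $\HH^2$; see \cite{HLS} and the survey in \cite{Ni}. It becomes sufficient after any translation. Indeed, if $0\notin R(D)$ and $\sigma>0$, then $\tau_\sigma D$ and $\tau_\sigma(1/D)$ both lie in $\HH^4$. If Dirichlet polynomials $P_j$ tend to $\tau_\sigma(1/D)$ in $\HH^4$, then $P_j\,\tau_\sigma D\to1$ in $\HH^2$.
\end{obs}

Let $U\subseteq\C$ be a domain, that is, a nonempty connected open set. We say that $\varphi\colon U\to\C$ operates on $\HH_+$ if $\varphi\circ D\in\HH_+$ for every $D\in\HH_+$ with $\spec(D)\subseteq U$. Our last theorem lists all such functions.

\begin{teo}\label{calculus}
Let $U\subseteq\C$ be a domain and $\varphi\colon U\to\C$ a function.
\begin{enumerate}
\item If $U=\C$, then $\varphi$ operates on $\HH_+$ if and only if it is entire and $\varphi(e^w)$ has order at most $1$.
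\item If $U=\C\setminus\{w_0\}$, then $\varphi$ operates on $\HH_+$ if and only if it is holomorphic and $\varphi(w_0+e^w)$ has order at most $1$. Equivalently, $\varphi$ has a Laurent expansion at $w_0$, valid on $U$, whose coefficients satisfy \eqref{decay}.
\item If $U$ omits at least two points, then $\varphi$ operates on $\HH_+$ if and only if it is holomorphic.
\end{enumerate}
\end{teo}

\begin{proof}
The series $w+\rho2^{-s}$ has spectrum $w+\rho\DD$, so holomorphy is necessary in all cases by Remark~\ref{holo}. The first statement is Theorem~\ref{main}.

For the second we may assume $w_0=0$. By Lemma~\ref{testin} and Theorem~\ref{wiener}, $\spec(D_*)\subseteq U$. Necessity then follows from Lemma~\ref{nec}, and the two formulations are equivalent by Lemma~\ref{order}. For sufficiency write $\varphi(z)=\varphi_1(z)+\varphi_2(1/z)$, where $\varphi_1$ and $\varphi_2$ are entire and satisfy \eqref{decay}. If $0\notin\spec(D)$, then $1/D\in\HH_+$, and Theorem~\ref{main} applies to both summands.

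For the third, let $\varphi$ be holomorphic and $\spec(D)=R(D)\subseteq U$. By the uniformization theorem there is a holomorphic covering map $\Theta\colon\DD\to U$ with $\Theta(0)=a_1$. Since $\DD^N$ is simply connected, $B_ND=\Theta\circ g_N$ for some holomorphic $g_N\colon\DD^N\to\DD$ with $g_N(0)=0$. Schwarz's lemma gives $|g_N(z)|\le\max_j|z_j|$. Therefore
\[
B_ND(\pp^{-\sigma}z)\in\Theta\big(2^{-\sigma}\overline{\DD}\big)\qquad\text{for all }z\in\T^N\text{ and all }N .
\]
The set on the right is a compact subset of $U$ that does not depend on $N$. As $\varphi$ is bounded on it, \eqref{normphi} shows that $\varphi\circ D\in\HH^2_\sigma$ for every $\sigma>0$.
\end{proof}

\end{document}
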